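\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\DeclareMathOperator{\modules}{mod}\renewcommand{\mod}{\modules}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Im}
\newcommand{\C}{\mathscr C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Y}{\mathcal Y}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Subclosed subcategories and the Weyl group]{Subclosed subcategories of quiver representations and the Weyl group}
\author{Claude}
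\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a finite dimensional hereditary algebra. We show that its Weyl group $W$ acts on the set of all additive subcategories of $\mod H$ which are closed under submodules, with a simple reflection adding or removing at most one indecomposable. On the finite subcategories the action is free, and we identify a least element in each orbit. The orbit of zero is given by the quotients $\Pi/I_w$ of the preprojective algebra, which proves three conjectures of Oppermann, Reiten and Thomas. For tame $H$, the finite submodule closed subcategories are classified by an element of $W$ together with an effective divisor on the set of tubes.
\end{abstract}
\maketitle

\section{Introduction}
Let $H$ be a finite dimensional hereditary algebra over a field, for instance the path algebra of an acyclic quiver, and let $W$ be its Weyl group. A full additive subcategory of $\mod H$ is called \emph{subclosed} if it is closed under submodules, and \emph{finite} if it has only finitely many indecomposables. We prove that $W$ acts on the set of all subclosed subcategories of $\mod H$. On the finite ones the action is free, and each orbit has a least element, its \emph{core}. Every finite subclosed subcategory is therefore obtained from a unique core by a unique element $w\in W$, and it has $\ell(w)$ more indecomposables than its core.

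A simple reflection $s_i$ acts on a subclosed subcategory $\Z$ as follows. Start with the largest quotient of the projective $P_i$ whose radical lies in $\Z$, and pass repeatedly to the cokernel of the minimal left almost split map in $\Z$. If we reach a module outside $\Z$, we add it to $\Z$. If we first meet a map which is not injective, we remove its source from $\Z$. If neither happens, $\Z$ is fixed. For example, in type $A_2$, with $S_1$ the simple projective, applying $s_1,s_2,s_1$ to the zero subcategory adds $S_1,P_2,S_2$ in turn, while applying $s_2,s_1,s_2$ adds $S_2,S_1,P_2$. Unlike reflection functors, these operations are defined at every vertex and do not change the algebra.

Our starting point is the work of Oppermann, Reiten and Thomas \cite{ORT}. For $H=kQ$, they used the ideals $I_w$ of the preprojective algebra $\Pi$, introduced in \cite{IR,BIRS}, to identify $W$ with the set of cofinite quotient closed subcategories. They then turned to the category $\C(\Pi/I_w)$ additively generated by $\Pi/I_w$ as an $H$-module. They conjectured that it is always subclosed, and they proposed a characterization of these categories among the finite subclosed ones, first for affine quivers and then in general \cite[Conjectures 10.2--10.4]{ORT}. They verified this for Dynkin quivers and for quivers with two vertices. We show that the categories $\C(\Pi/I_w)$ form the orbit of zero, and deduce all three conjectures, for every hereditary algebra over every field.

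The other orbits account for the finite subclosed subcategories which do not come from $W$ alone. When $H$ is tame we list the cores, and so obtain a complete classification. When $H$ is wild we characterize the cores but do not list them. Note that the finite subclosed subcategories include the module categories of all representation-finite quotients of $H$.

To prove these results, we attach to any subclosed $\Z$ a graded ideal $I(\Z)$ of $\Pi$, and compare the meshes of $\Pi/I(\Z)$ with almost split sequences in $\Z$. When $s_i$ enlarges $\Z$, the ideal is multiplied by $I_i=\Pi(1-e_i)\Pi$, and certain Hilbert series change by a graded form of the numbers game \cite[Section 4.3]{BB}. This gives the braid relations and the freeness. The argument is the same in all representation types.

Finite torsion-free classes, that is, finite subclosed subcategories which are also extension closed, correspond to $c$-sortable elements \cite{IT,AIRT}. In particular, $\C(\Pi/I_w)$ was known to be subclosed for $c$-sortable $w$. The bijection of \cite{ORT} was extended to hereditary Artin algebras by Gottwald \cite{Go} and, from the Dynkin case, to representation-directed algebras by Enomoto \cite{En}. The conjectures on torsion classes in \cite[Section 11]{ORT} were proved by Mizuno and Thomas \cite{MT}. Infinite subclosed subcategories were studied by Ringel \cite{R3}. Our ideal $I(\Z)$ was suggested by the description of $I_w$ as an annihilator in \cite[Proposition 5.2]{ORT}, and Proposition~\ref{step} below is modelled on the mutation of tilting ideals in \cite{IR,BIRS}. Almost split sequences in subcategories are due to Auslander and Smal\o\ \cite{AS2}.

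In Section~2 we define the action, state the main results and give examples. Sections~3 and~4 contain the necessary results on almost split maps and on preprojective algebras. In Section~5 we prove the braid relations and describe the finite orbits' members in terms of cores. Section~6 treats the categories $\C(\Pi/I_w)$, and Section~7 the tame case. In Section~8 we apply our results to construct cluster tilting objects.

\section{Statement of main results}
In this section we fix notation, define the action, and state our theorems.

Let $k$ be any field, let $D=\Hom_k(-,k)$, and let $H$ be a basic finite dimensional hereditary $k$-algebra. We work with right modules. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. We write $|\Z|$ for the number of indecomposables in $\Z$, and $\Z\cup X$ and $\Z\setminus X$ for the subcategories obtained by adding or removing an indecomposable $X$. For a collection $\mathcal M$ of modules, $\Sub\mathcal M$ is the smallest subclosed subcategory containing it.

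Number the indecomposable projectives $P_i=e_iH$ so that $\Hom(P_i,P_j)=0$ for $i>j$. Let $S_i$ be the top of $P_i$, and $J_i$ the injective envelope of $S_i$. Define integers $a_{ji}$ by
\[ \rad P_i\cong\bigoplus_{j<i}P_j^{a_{ji}},\qquad J_i/S_i\cong\bigoplus_{j>i}J_j^{a_{ji}}. \]
The numbers $-a_{ij}$ are the off-diagonal entries of a generalized Cartan matrix. Its Weyl group $W$ is the Coxeter group with generators $s_i$ in which $s_is_j$ has order $m_{ij}=2,3,4,6,\infty$ according as $a_{ij}a_{ji}$ is $0,1,2,3$ or at least $4$.

Let $\Z$ be subclosed. For $M\in\mod H$, let $rM$ be the intersection of the kernels of all maps from $M$ to objects of $\Z$. Then $LM=M/rM$ is the largest quotient of $M$ in $\Z$, and $L$ is left adjoint to the inclusion of $\Z$. A \emph{source map} of an indecomposable $X\in\Z$ is a left minimal radical map $X\to E$ in $\Z$ through which all radical maps from $X$ to objects of $\Z$ factor. It always exists: apply $L$ to the source map of $X$ in $\mod H$ and pass to the left minimal version.

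The \emph{$i$-th line} of $\Z$ is the sequence $X_0,X_1,\dots$ defined as follows. Put
\[ X_0=P_i/r(\rad P_i),\qquad E_0=\rad X_0=L(\rad P_i). \]
If $X_d\in\Z$, let $X_d\to E_{d+1}$ be its source map. If this map is injective, let $X_{d+1}$ be its cokernel, which is indecomposable by Lemma~\ref{inj}. Exactly one of the following happens.
\begin{itemize}
\item[$(+)$] The line ends with some $X_m\notin\Z$. We put $\Z s_i=\Z\cup X_m$.
\item[$(-)$] The line ends with some $X_m\in\Z$ whose source map is not injective. We put $\Z s_i=\Z\setminus X_m$.
\item[$(0)$] The line is infinite. We put $\Z s_i=\Z$.
\end{itemize}

\begin{theorem}\label{action}
The maps $\Z\mapsto\Z s_i$ define a right action of $W$ on the set of all subclosed subcategories of $\mod H$.
\end{theorem}

To describe the orbits, consider the functor $F=L\tau^{-1}\colon\Z\to\Z$, where $\tau^{-1}=\Ext^1_H(DH,-)$. It preserves surjections. The \emph{reduced $\Ext$-quiver} of $\Z$ has the indecomposables of $\Z$ as vertices, with an arrow $Y\to X$ when $X$ is a summand of $FY$. Equivalently, some map $\tau^{-1}Y\to X$ factors through no radical map $Z\to X$ with $Z\in\Z$; this is the definition in \cite[Section 10]{ORT}.

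Suppose that $\Z$ is finite. We call a vertex \emph{recurrent} if it lies on an oriented cycle (possibly a loop) or can be reached from one. Put
\[ \Z^\circ=\Sub\{X\mid X\text{ is recurrent}\}. \]
A \emph{core} is a finite subclosed subcategory with $\Z=\Z^\circ$.

\begin{theorem}\label{finite}
The map $(\Z_0,w)\mapsto\Z_0w$ is a bijection
\[ \{\text{cores}\}\times W\longrightarrow\{\text{finite subclosed subcategories of }\mod H\}. \]
We have $(\Z_0w)^\circ=\Z_0$ and $|\Z_0w|=|\Z_0|+\ell(w)$. Further, $\Z_0w\subset\Z_0ws_i$ if and only if $\ell(ws_i)>\ell(w)$.
\end{theorem}

Let $\Omega=\Ext^1_H(DH,H)$, so that $\tau^{-1}\cong-\otimes_H\Omega$. The preprojective algebra is the tensor algebra $\Pi=\bigoplus_{d\geq0}\Omega^{\otimes d}$ over $H$, graded by $d$. For $H=kQ$ this agrees with the usual definition \cite{BGL,R2}. Let $I_i=\Pi(1-e_i)\Pi$, and for a reduced expression $w=s_{i_1}\cdots s_{i_l}$ let $I_w=I_{i_l}\cdots I_{i_1}$. Our proof will show that $I_w$ depends only on $w$, as is known for quivers \cite{BIRS}. For a $\Pi$-module $M$, let $\C(M)$ be the subcategory generated by the finite dimensional summands of $M_H$. Finally, let $I(\Z)$ be the smallest graded right ideal of $\Pi$ such that all graded pieces of $\Pi/I(\Z)$ lie in $\Z$.

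\begin{theorem}\label{zero}
For every $w\in W$ we have $\C(\Pi/I_w)=0\cdot w$ and $I(0\cdot w)=I_w$. In particular, $\C(\Pi/I_w)$ is subclosed, has exactly $\ell(w)$ indecomposables, and determines $w$. For a subclosed subcategory $\Z$, the following are equivalent:
\begin{enumerate}
\item $\Z=\C(\Pi/I_w)$ for some $w\in W$;
\item $\Z$ is finite and its reduced $\Ext$-quiver has no oriented cycles;
\item $\Pi/I(\Z)$ is finite dimensional.
\end{enumerate}
\end{theorem}

This contains Conjectures 10.2 and 10.4 of \cite{ORT}. Now let $H$ be connected, tame and representation-infinite, with tubes $\mathcal T_x$, $x\in\mathbb X$. An \emph{effective divisor} is a finitely supported function $h\colon\mathbb X\to\mathbb Z_{\geq0}$. Let $R_h$ be the direct sum, over all $x$, of the indecomposables in $\mathcal T_x$ of regular length at most $h(x)$.

\begin{theorem}\label{tame}
For such $H$, the map $(h,w)\mapsto(\Sub R_h)w$ is a bijection
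\[ \{\text{effective divisors}\}\times W\longrightarrow\{\text{finite subclosed subcategories of }\mod H\}. \]
The divisor of $\Z$ is given by letting $h(x)$ be the largest integer such that all indecomposables in $\mathcal T_x$ of regular length at most $h(x)$ lie in $\Z$.
\end{theorem}

The divisor is zero exactly when each tube has a ray which does not meet $\Z$, so this contains Conjecture 10.3 of \cite{ORT}. By \cite{R3}, every infinite subclosed subcategory over such an algebra contains the preprojective component. Theorem~\ref{tame} thus classifies all subclosed subcategories which omit some preprojective module.

\begin{example}
Let $Q$ be acyclic with three vertices and one arrow between each pair, so that $\rad P_2=P_1$ and $\rad P_3=P_1\oplus P_2$. Take $w=s_1s_2s_3s_2s_1$, as in the example in \cite[Section 2]{ORT}. Starting from zero, the first three reflections add $P_1,P_2,P_3$. The source map of $P_2$ is now $P_2\to P_3$, so $s_2$ adds the regular module $P_3/P_2$. The source map of $P_1$ is then $P_1\to P_2\oplus P_3$, so $s_1$ adds $\tau^{-1}P_1$. These five modules are the indecomposables of $\C(\Pi/I_w)$.

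For the Kronecker quiver, let $R$ be a regular module of dimension two. Then $\Z=\add(S_1\oplus R)$ is a core, since $FR=R$. The source map of $S_1$ is $S_1\to R$, so $s_1$ adds $S_2$, while $s_2$ adds $P_2$.
\end{example}

\section{Results on almost split maps}
In this section we study source maps and lines in a subclosed subcategory $\Z$. The first lemma, like Lemma~\ref{fin}(1), goes back to \cite{AS1}; see also \cite[Section 2]{En}.

\begin{lemma}\label{noninj}
Let $f\colon X\to E$ be a source map in $\Z$. Then $\Z\setminus X$ is subclosed if and only if $f$ is not injective. In this case $f$ is surjective.
\end{lemma}

\begin{proof}
Suppose that $f$ is not injective. Every map from $X$ to an object of $\Z\setminus X$ factors through $f$, so is not injective. Hence $\Z\setminus X$ is subclosed. The map $X\to\Image f$ is radical, so there is $u\colon E\to\Image f\subseteq E$ with $uf=f$. By minimality $u$ is an automorphism of $E$, so $f$ is surjective.

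Conversely, suppose that $\Z\setminus X$ is subclosed. The elements of $X$ killed by all maps to $\Z\setminus X$ form a nonzero $\End(X)$-module, and some nonzero element of it is killed by $\rad\End(X)$. This element is killed by every radical map from $X$ to an object of $\Z$, and in particular by $f$.
\end{proof}

\begin{lemma}\label{inj}
Let $0\to X\xrightarrow{f}E\xrightarrow{p}C\to0$ be exact, with $f$ a source map in $\Z$. Then
\begin{enumerate}
\item $C$ is indecomposable;
\item every radical map $Y\to C$ with $Y\in\Z$ factors through $p$;
\item $\Z\cup C$ is subclosed.
\end{enumerate}
\end{lemma}

\begin{proof}
By minimality of $f$, an endomorphism of the sequence which is invertible on $X$ is invertible on $E$, and hence on $C$.

Let $u\colon Y\to C$ be a map such that either $Y\in\Z$ or $u$ is injective. In the pullback $0\to X\to E'\to Y\to0$, the module $E'$ embeds in $E\oplus Y$ or in $E$, so $E'\in\Z$. If the pullback does not split, then $X\to E'$ factors through $f$. We obtain an endomorphism of the sequence which is the identity on $X$ and factors through $u$ on $C$, so $u$ is a split epimorphism. Thus $u$ either factors through $p$ or is a split epimorphism. This proves (2). It also proves (1), since otherwise the inclusions of two complementary nonzero summands would lift to $E$, and the sequence would split.

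For (3), let $V\subseteq C^a\oplus Z$ be indecomposable, with $Z\in\Z$. Its preimage $\widetilde V$ in $E^a\oplus Z$ lies in $\Z$, and we have an exact sequence
\[ 0\to X^a\xrightarrow{v}\widetilde V\to V\to0. \]
If it splits, then $V\in\Z$. Otherwise there is a split monomorphism $\iota\colon X\to X^a$ such that $v\iota$ is radical. Then $v\iota$ factors through $f$, so $\iota$ extends to a morphism from the original sequence to this one. Some component of $\iota$ is invertible. Composing with the corresponding projection back to the original sequence gives an endomorphism which is invertible on $X$. So $C$ is a summand of $V$, and $V\cong C$.
\end{proof}

The Auslander--Reiten formula for hereditary algebras \cite{ARS} gives a natural isomorphism
\begin{equation}\label{AR}
\Hom(FY,Z)=\Hom(\tau^{-1}Y,Z)\cong D\Ext^1(Z,Y)\qquad(Y,Z\in\Z).
\end{equation}
If $p\colon E\to X$ is right almost split in $\Z$, then $X$ is a summand of $FY$ exactly when $\Hom(FY,p)$ is not surjective. Hence
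\begin{equation}\label{arrow}
X\text{ is a summand of }FY\iff\Ext^1(p,Y)\text{ is not injective.}
\end{equation}

\begin{lemma}\label{line}
Let $X_d$ be a term of the $i$-th line which lies in $\Z$.
\begin{enumerate}
\item We have $X_0=LP_i$, and $E_d\to X_d$ is right almost split in $\Z$.
\item In the reduced $\Ext$-quiver, no arrow ends at $X_0$. If $d\geq1$, exactly one arrow ends at $X_d$, and it starts at $X_{d-1}$.
\item $X_d$ is a summand of $F^eLP_j$ if and only if $(j,e)=(i,d)$.
\end{enumerate}
In particular, the terms of a line are pairwise non-isomorphic.
\end{lemma}

\begin{proof}
(1) Since $r(\rad P_i)\subseteq rP_i$ and $X_0\in\Z$, we have $X_0=LP_i$. By adjunction, every surjection from an object of $\Z$ onto any $LP_j$ splits. So radical maps from $\Z$ to $X_0$ have image in $E_0$. For $d\geq1$, use Lemma~\ref{inj}(2).

(2) Let $Y\in\Z$ be indecomposable. The connecting map $\Hom(E_0,Y)=\Hom(\rad P_i,Y)\to\Ext^1(S_i,Y)$ is surjective. So $\Ext^1(X_0,Y)\to\Ext^1(E_0,Y)$ is injective. For $d\geq1$, the kernel of $\Ext^1(X_d,Y)\to\Ext^1(E_d,Y)$ is the cokernel of $\Hom(E_d,Y)\to\Hom(X_{d-1},Y)$, which is nonzero exactly when $Y\cong X_{d-1}$. Now apply \eqref{arrow}.

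(3) The module $LP_j$ is zero or has top $S_j$. By (2), $X_d$ is a summand of $F^eLP_j$ exactly when $e\leq d$ and $X_{d-e}\cong LP_j$. Since $E_c\to X_c$ is a non-split surjection for $c\geq1$, this happens exactly when $e=d$ and $j=i$.
\end{proof}

\begin{lemma}\label{fin}
Let $\Z$ be finite.
\begin{enumerate}
\item $\Z=\Sub\mathcal M$, where $\mathcal M$ consists of the indecomposables $X\in\Z$ such that $\Z\setminus X$ is subclosed.
\item If $X$ is not recurrent, then $X$ is a summand of $F^dLH$ for at least one, and only finitely many, $d\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{noninj}, each object of $\Z$ has a monomorphism to some $M\oplus Y$, with $M\in\add\mathcal M$ and $Y\in\Z$, whose second component is radical. Repeat this for $Y$, and so on. The radical of $\Z$ is nilpotent, so eventually the second component is zero.

(2) The paths ending at $X$ have bounded length. It therefore suffices to show that an arrow ends at each indecomposable $Y\in\Z$ which is not a summand of $LH$. Since $\Z$ is finite, there is a right almost split map $p\colon E\to Y$. There is a surjection $(LH)^a\to Y$, which is radical, so $p$ is surjective. Its kernel $K$ lies in $\Z$, and the class of $0\to K\to E\to Y\to0$ is a nonzero element of $\Ker\Ext^1(p,K)$. By \eqref{arrow}, $Y$ is a summand of $FK$.
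\end{proof}

\section{Results on preprojective algebras}
In this section we relate the lines of a subclosed subcategory $\Z$ to the ideal $I=I(\Z)$. We deduce that $s_i$ acts as an involution, and we determine its effect on $I$.

Put $\Lambda=\Pi/I$. Constructing $I$ one degree at a time, we see that $\Lambda_0=LH$ and $\Lambda_{d+1}=L(\Lambda_d\otimes_H\Omega)=F\Lambda_d$. The ideal $I$ is two-sided. Indeed, for homogeneous $x\in\Pi$, the graded right ideal $\{y\mid xy\in I\}$ has a quotient which embeds in $\Lambda$, so it contains $I$. We write
\[ \Lambda(j,d)=e_j\Lambda_d=F^dLP_j,\qquad\Lambda(j,-1)=0. \]

Fix $i$. Let $P_i^-=\rad P_i$, with inclusion $\iota\colon P_i^-\to P_i$, and let $P_i^+=\bigoplus_{j>i}P_j^{a_{ji}}$. We need the mesh at $P_i$ in the following form.

\begin{lemma}\label{mesh}
There is an exact sequence
\[ P_i\longrightarrow\tau^{-1}P_i^-\oplus P_i^+\longrightarrow\tau^{-1}P_i\longrightarrow0 \]
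in which the map $\tau^{-1}P_i^-\to\tau^{-1}P_i$ is $\tau^{-1}\iota$.
\end{lemma}

\begin{proof}
Applying $\Hom(DH,-)$ to the minimal projective and injective resolutions of $S_i$ gives exact sequences
\begin{gather*}
\Hom(DH,S_i)\to\tau^{-1}P_i^-\xrightarrow{\tau^{-1}\iota}\tau^{-1}P_i\to\tau^{-1}S_i\to0,\\
0\to\Hom(DH,S_i)\to P_i\to P_i^+\to\tau^{-1}S_i\to0.
\end{gather*}
If $S_i$ is injective, then $P_i^+=0=\tau^{-1}S_i$ and $\Hom(DH,S_i)\cong P_i$, so the first sequence is the one required. Otherwise $\Hom(DH,S_i)=0$. Lift $P_i^+\to\tau^{-1}S_i$ to $\tau^{-1}P_i$. The resulting map $\tau^{-1}P_i^-\oplus P_i^+\to\tau^{-1}P_i$ is surjective, and its kernel is isomorphic to $\Ker(P_i^+\to\tau^{-1}S_i)\cong P_i$.
\end{proof}

Write $M(-1)_d=M_{d-1}$, and let $U=(P_i^-\otimes_H\Pi)\oplus(P_i^+\otimes_H\Pi)(-1)$. Since $\tau^{-1}$ is right exact, Lemma~\ref{mesh} yields an exact sequence of graded $\Pi$-modules
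\[ e_i\Pi(-1)\to U\to e_i\Pi\to S_i\to0. \]
The image of $U$ is $e_iI_i$: it lies in $e_iI_i$ because $U$ is a sum of shifts of modules $e_j\Pi$ with $j\neq i$, and it contains $e_iI_i$ because $I_i$ annihilates $S_i$. Tensoring the first three terms with $\Lambda$ gives a complex
\[ \mu\colon\qquad e_i\Lambda(-1)\xrightarrow{g}U\otimes_\Pi\Lambda\longrightarrow e_i\Lambda. \]
Its part of degree $d$ is $\mu^d\colon\Lambda(i,d-1)\to U^d\to\Lambda(i,d)$, where
\begin{equation}\label{middle}
U^d=\bigoplus_{j<i}\Lambda(j,d)^{a_{ji}}\oplus\bigoplus_{j>i}\Lambda(j,d-1)^{a_{ji}}.
\end{equation}
The maps in $\mu$ are left multiplications, so $\mu^{d+1}=F\mu^d$ for $d\geq1$.

Suppose that $LP_i\neq0$. Then $e_iI\subseteq e_iI_i$, so the second map of $\mu$ has cokernel $S_i$. Also $\Coker g=e_iI_i/e_iI_iI$, so the middle homology of $\mu$ is $e_iI/e_iI_iI$. As $e_jI_iI=e_jI$ for $j\neq i$, we conclude that, when $LP_i\neq0$,
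\begin{equation}\label{exact}
\mu\text{ is exact in the middle}\iff I_iI=I.
\end{equation}

If $X_0\in\Z$, then $\mu^0$ is $0\to E_0\to X_0$. The next result describes the higher degrees.

\begin{proposition}\label{compare}
Let $d\geq1$, and suppose that the term $X_{d-1}$ of the $i$-th line is defined and lies in $\Z$. Let $f\colon X_{d-1}\to E_d$ be its source map. Then $\mu^d$ is the direct sum of a split exact complex and the complex
\[ X_{d-1}\xrightarrow{f}E_d\longrightarrow L(\Coker f). \]
\end{proposition}

\begin{proof}
We use induction on $d$. We first show that, for $Y\in\Z$, the sequence
\begin{equation}\label{res}
0\to\Hom(\Lambda(i,d),Y)\to\Hom(U^d,Y)\to\Hom(\Lambda(i,d-1),Y)
\end{equation}
is exact. It is enough to obtain $\mu^d$ by applying $L$ to a right exact sequence. For $d>1$, we use $\tau^{-1}\mu^{d-1}$, noting that $\mu^{d-1}$ is a short exact sequence by induction. For $d=1$, let $R=rP_i^-=rP_i$. In Lemma~\ref{mesh}, divide $\tau^{-1}P_i^-$ and $\tau^{-1}P_i$ by the images of $\tau^{-1}R$. The first image maps onto the second, so we get an exact sequence
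\[ P_i\to\tau^{-1}E_0\oplus P_i^+\to\tau^{-1}X_0\to0, \]
and $L$ takes it to $\mu^1$.

Let $N(Y)$ be the cokernel of the last map in \eqref{res}. Write $[A,B]$ and $[A,B]^1$ for the dimensions of $\Hom(A,B)$ and $\Ext^1(A,B)$. For $d>1$, induction and \eqref{AR} give
\begin{align*}
\dim N(Y)&=[Y,X_{d-2}]^1-[Y,E_{d-1}]^1+[Y,X_{d-1}]^1\\
&=[Y,X_{d-2}]-[Y,E_{d-1}]+[Y,X_{d-1}].
\end{align*}
For $d=1$, we have $[P_i,Y]-[P_i^+,Y]=[Y,J_i]-[Y,J_i/S_i]=[Y,S_i]-[Y,S_i]^1$. Using the sequence $0\to E_0\to X_0\to S_i\to0$, we get
\[ \dim N(Y)=[Y,S_i]-[Y,S_i]^1-[Y,E_0]^1+[Y,X_0]^1=[Y,X_0]-[Y,E_0]. \]
In both cases, Lemma~\ref{line}(1) shows that $N(Y)$ has the same dimension as $\Hom(Y,X_{d-1})/\rad(Y,X_{d-1})$. Hence $N$ is the simple covariant functor on $\Z$ supported at $X_{d-1}$.

Thus $\Hom(\mu^d,-)$ is a projective resolution of this simple functor. Its minimal projective resolution is represented by the complex in the statement, and the result follows from Yoneda's lemma.
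\end{proof}

\begin{proposition}\label{involution}
The subcategory $\Z s_i$ is subclosed and has the same $i$-th line as $\Z$. Moreover, $(\Z s_i)s_i=\Z$.
\end{proposition}

\begin{proof}
Each $E_d$ is a summand of $U^d$, by Proposition~\ref{compare} for $d\geq1$ and by definition for $d=0$. So, by \eqref{middle} and Lemma~\ref{line}(3), no term of the line is a summand of any $E_d$.

In case $(0)$ there is nothing to prove. In case $(-)$, the category $\Z\setminus X_m$ is subclosed by Lemma~\ref{noninj}. It contains $E_0,\dots,E_m$ and $X_0,\dots,X_{m-1}$. Its $i$-th line is therefore $X_0,\dots,X_m$, and it is in case $(+)$.

Now consider case $(+)$. If $m\geq1$, then $\Z'=\Z\cup X_m$ is subclosed by Lemma~\ref{inj}. To see this for $m=0$, let $V\subseteq X_0^a\oplus Z$ be indecomposable, with $Z\in\Z$. If no component $V\to X_0$ is surjective, then $V\subseteq E_0^a\oplus Z$ lies in $\Z$. Otherwise, lift $P_i\to X_0$ along a surjective component to a map $P_i\to V$. It sends $\rad P_i$ into $E_0^a\oplus Z\in\Z$, so it kills $r(\rad P_i)$. It thus induces a section $X_0\to V$, and $V\cong X_0$.

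Every map $P_i^-\to X_m$ factors through $E_m\in\Z$. For $m\geq1$ this holds because $P_i^-$ is projective, and for $m=0$ because $S_i$ is not in the top of $P_i^-$. So the lines of $\Z$ and $\Z'$ both start with $X_0$. For $d<m$, every map $X_d\to X_m$ lifts to $E_m$ by Lemma~\ref{inj}(2). The lift is radical, since $X_d$ is not a summand of $E_m$, so it factors through $X_d\to E_{d+1}$. The latter is therefore still a source map in $\Z'$. Finally, the source map of $X_m$ in $\Z'$ is not injective, by Lemma~\ref{noninj}. So $\Z'$ has the line $X_0,\dots,X_m$ and is in case $(-)$.
\end{proof}

We use primes for the objects attached to a second subcategory $\Z'$.

\begin{proposition}\label{step}
Suppose that $\Z\subseteq\Z'=\Z s_i$. Then $e_j\Lambda'=e_j\Lambda$ for $j\neq i$, we have
\[ I'=I_iI=I_iI', \]
and there is an exact sequence of graded $\Pi$-modules
\begin{equation}\label{exchange}
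0\to e_i\Lambda(-1)\xrightarrow{g}U\otimes_\Pi\Lambda\to e_i\Lambda'\to S_i\to0.
\end{equation}
If $\Z\neq\Z'$, then $I'\subsetneq I$.
\end{proposition}

\begin{proof}
If $\Z=\Z'$, then $\mu^d$ is a short exact sequence for all $d\geq1$, by Proposition~\ref{compare}. The claims then follow from \eqref{exact}.

Suppose that $\Z'=\Z\cup X_m$. Clearly $I'\subseteq I$. By Lemma~\ref{line}(3) for $\Z'$, the module $X_m$ is a summand of $\Lambda'(i,m)$, so $I'\neq I$. By the same lemma, $\Lambda'(j,d)\in\Z$ for all $j\neq i$. Induction on $d$ gives $e_j\Lambda'=e_j\Lambda$. In particular, $\mu$ and $\mu'$ have the same middle term.

For $d\leq m$, the complex $(\mu')^d$ is left exact. By Proposition~\ref{compare} and Lemma~\ref{noninj}, the complex $(\mu')^{m+1}$ is the sum of a split exact complex and $X_m\to E_{m+1}\to0$, whose first map is surjective. Since $F'$ preserves surjections, $\mu'$ is exact in the middle in all degrees. By \eqref{exact},
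\[ I'=I_iI'=\Pi(1-e_i)I'=\Pi(1-e_i)I=I_iI. \]

We have $g'=g\pi$, where $\pi\colon e_i\Lambda'\to e_i\Lambda$ is the projection. So \eqref{exchange} is exact provided that $\Ker g'\subseteq\Ker\pi$. Write $g'_d$ and $\pi_d$ for the restrictions to $\Lambda'(i,d)$. For $d<m$, the map $g'_d$ is injective. By the description of $(\mu')^{m+1}$, every map from $\Lambda'(i,m)$ to an object of $\Z$ factors through $g'_m$. In particular, $\pi_m$ does. Now $g'_{d+1}=F'g'_d$, and $\pi_{d+1}$ is the composite of $F'\pi_d$ with the natural surjection $F'\Lambda(i,d)\to F\Lambda(i,d)$. By induction, $\pi_d$ factors through $g'_d$ for all $d\geq m$.
\end{proof}

\begin{corollary}\label{descent}
Let $\Y\subseteq\Z$ be subclosed. Suppose that the set of pairs $(d,i)$ with $\Lambda(i,d)\notin\Y$ is finite and nonempty. Then $\Z s_i\subsetneq\Z$ for some $i$.
\end{corollary}

\begin{proof}
Take the lexicographically last such pair $(d,i)$. By \eqref{middle} we have $U^{d+1}\in\Y$, so $g\colon\Lambda(i,d)\to U^{d+1}$ is not injective. By \eqref{exchange}, we cannot have $\Z\subseteq\Z s_i$.
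\end{proof}

\section{Proof of main results}
In this section we prove Theorems~\ref{action} and~\ref{finite}. For a subclosed subcategory $\Z$, define power series in $\mathbb Z[[t]]$ by
\begin{gather*}
\lambda_j=\sum_{d\geq0}\operatorname{length}_H\bigl(\Lambda(j,d)\bigr)\,t^d,\\
\beta_i=1-(1+t)\lambda_i+\sum_{j<i}a_{ji}\lambda_j+t\sum_{j>i}a_{ji}\lambda_j.
\end{gather*}
Call a series \emph{positive} if it is nonzero with nonnegative coefficients, and \emph{negative} if its negative is positive.

\begin{lemma}\label{sign}
The series $\beta_i(\Z)$ is positive in case $(+)$, negative in case $(-)$, and zero in case $(0)$. If $\Z\subseteq\Z'=\Z s_i$, then
\[ \beta_i'=-t\beta_i,\qquad
\beta_j'=\begin{cases}\beta_j+a_{ij}\beta_i&\text{for }j>i,\\ \beta_j+ta_{ij}\beta_i&\text{for }j<i.\end{cases} \]
\end{lemma}

\begin{proof}
Let $\Z\subseteq\Z'=\Z s_i$. By Proposition~\ref{step}, $\lambda'_j=\lambda_j$ for $j\neq i$, and \eqref{exchange} gives $\lambda_i'-\lambda_i=\beta_i$. The formulas follow, as do the signs in cases $(+)$ and $(0)$. In case $(-)$, apply the formula for $\beta_i'$ to the pair $\Z s_i\subsetneq\Z$.
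\end{proof}

Fix $i\neq j$, and let $q=t^{1/2}$. Put $(b_i,b_j)=(\beta_i,q\beta_j)$ if $i<j$, and $(b_i,b_j)=(q\beta_i,\beta_j)$ if $i>j$. When $\Z\subseteq\Z s_i$, passing to $\Z s_i$ has the effect
\begin{equation}\label{game}
(b_i,b_j)\longmapsto(-q^2b_i,\ b_j+qa_{ij}b_i).
\end{equation}
The same rule holds with $i$ and $j$ interchanged.

Let $i_1,i_2,\dots$ be the sequence $i,j,i,\dots$. Consider the rank two root system with $s_i\alpha_j=\alpha_j+a_{ij}\alpha_i$ and $s_j\alpha_i=\alpha_i+a_{ji}\alpha_j$, and write
\[ \rho_l=s_{i_1}\cdots s_{i_{l-1}}(\alpha_{i_l})=x_l\alpha_i+y_l\alpha_j. \]
The root $\rho_l$ is positive for $l\leq m_{ij}$. If $m=m_{ij}$ is finite, then $\rho_{m+1}=-\alpha_i$.

\begin{lemma}\label{ranktwo}
Let $\Y_l=\Y_0s_{i_1}\cdots s_{i_l}$, and let $z_l=b_{i_l}(\Y_{l-1})$. If $\Y_0\subseteq\Y_1\subseteq\dots\subseteq\Y_{l-1}$, then
\[ z_l=x_lq^{l-1}b_i(\Y_0)+y_lq^{l-2}b_j(\Y_0). \]
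\end{lemma}

\begin{proof}
For $l\leq2$ this is immediate from \eqref{game}. For the induction step, put $a=a_{i_li_{l+1}}$. Then \eqref{game} gives $z_{l+1}=qaz_l-q^2z_{l-1}$, while $\rho_{l+1}=a\rho_l-\rho_{l-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{action}]
By Proposition~\ref{involution}, the $s_i$ act as involutions. Let $m=m_{ij}$ be finite. We must show that $(s_is_j)^m$ acts trivially. It generates a normal subgroup of the infinite dihedral group on $s_i,s_j$, so it is enough to show that it fixes one element of each orbit of that group.

By Lemma~\ref{ranktwo}, if $\Y_0\subseteq\dots\subseteq\Y_m$ then $z_{m+1}=-q^mz_1$. Hence no strictly increasing chain of $m+1$ steps is obtained by applying $s_i$ and $s_j$ alternately. So we cannot go on removing modules with $s_i$ and $s_j$ indefinitely, and each orbit has an element $\Y_0$ with $\beta_i,\beta_j\geq0$.

Starting from $\Y_0$, Lemmas~\ref{sign} and~\ref{ranktwo} show inductively that $\Y_0\subseteq\dots\subseteq\Y_m$, and then that $z_{m+1}\leq0$. Thus both $\Y_ms_i$ and $\Y_ms_j$ are contained in $\Y_m$. By Proposition~\ref{step},
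\[ I(\Y_m)=I_{i_m}\cdots I_{i_1}I(\Y_0),\qquad I_iI(\Y_m)=I(\Y_m)=I_jI(\Y_m). \]
Define $\widetilde\Y_m$ in the same way, from $\Y_0$ and the sequence $j_1,j_2,\ldots=j,i,j,\dots$. Then
\[ I(\Y_m)=I_{j_m}\cdots I_{j_1}I(\Y_m)\subseteq I_{j_m}\cdots I_{j_1}I(\Y_0)=I(\widetilde\Y_m). \]
By symmetry, the two ideals are equal.

It remains to recover the subcategory from the ideal. In the situation of Proposition~\ref{step}, the module added to $\Z$, if any, lies in $\C(\Lambda')$. Also $\C(\Lambda)\subseteq\Sub\C(\Lambda')$, since $g$ is injective and $e_l\Lambda=e_l\Lambda'$ at the other vertices $l$. It follows that
\[ \Y_m=\Sub\bigl(\Y_0\cup\C(\Pi/I(\Y_m))\bigr). \]
The same holds for $\widetilde\Y_m$, so $\Y_m=\widetilde\Y_m$. Thus $(s_is_j)^m$ fixes $\Y_0$.
\end{proof}

The next proof is the usual reduction to rank two in the theory of Coxeter groups.

\begin{proposition}\label{free}
Suppose that $\Z_0\subsetneq\Z_0s_i$ for all $i$. Then $\Z_0w\subsetneq\Z_0ws_i$ whenever $\ell(ws_i)>\ell(w)$.
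\end{proposition}

\begin{proof}
We use induction on $\ell(w)$, the case $w=e$ being the hypothesis. Choose $j$ with $\ell(ws_j)<\ell(w)$. Write $w=vu$, where $u\in\langle s_i,s_j\rangle$ and $v$ is the shortest element of $w\langle s_i,s_j\rangle$. Then $\ell(v)<\ell(w)$, so by induction $\beta_i$ and $\beta_j$ are positive at $\Z_0v$. A reduced word for $u$ followed by $s_i$ is a reduced alternating word, of length at most $m_{ij}$. By Lemmas~\ref{sign} and~\ref{ranktwo}, applied from $\Z_0v$, each of its letters strictly enlarges the subcategory. In particular, the last one does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Consider an orbit of finite subclosed subcategories, and choose $\Z_0$ in it with $|\Z_0|$ minimal. Case $(0)$ cannot occur, since the terms of a line are distinct. So Proposition~\ref{free} applies to $\Z_0$. It gives the last assertion of the theorem, and the formula $|\Z_0w|=|\Z_0|+\ell(w)$. In particular, the stabilizer of $\Z_0$ is trivial. It remains to show that $\Z^\circ=\Z_0$ for every $\Z$ in the orbit, for then $\Z_0$ is the unique core in it.

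We first show that the set of recurrent modules is constant on the orbit. Let $\Z'=\Z s_i=\Z\cup X_m$. By Lemma~\ref{line}(2), no term of the common $i$-th line is recurrent in either category. If $Y$ is an indecomposable not on this line, then $X_m$ is not a summand of $F'Y$, by the same lemma. Hence $F'Y=FY$. The two reduced $\Ext$-quivers thus agree away from the line. A path starting on an oriented cycle consists of recurrent vertices, so it avoids the line. The claim follows.

Now suppose that $\Z_0\neq\Z_0^\circ$. By Lemma~\ref{fin}(1), there is a non-recurrent $X$ such that $\Y=\Z_0\setminus X$ is subclosed. By Lemma~\ref{fin}(2), the pair $\Y\subseteq\Z_0$ satisfies the hypothesis of Corollary~\ref{descent}. So $\Z_0s_i\subsetneq\Z_0$ for some $i$, a contradiction.
\end{proof}

\section{Describing $\C(\Pi/I_w)$}
In this section we identify the orbit of the zero subcategory.

\begin{proof}[Proof of Theorem~\ref{zero}]
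The zero subcategory is a core, and $I(0)=\Pi$. By Theorem~\ref{finite}, each letter of a reduced word for $w$ enlarges the subcategory, so Proposition~\ref{step} gives $I(0\cdot w)=I_w$. In particular, $I_w$ is independent of the reduced word. Theorem~\ref{finite} also shows that $0\cdot w$ has $\ell(w)$ indecomposables, none of them recurrent. By Lemma~\ref{fin}(2), all of them are summands of $\Pi/I_w=\bigoplus_dF^dLH$. Thus $0\cdot w=\C(\Pi/I_w)$.

Condition (2) says that $\Z$ is finite with $\Z^\circ=0$, so it is equivalent to (1) by Theorem~\ref{finite}. It implies that $F$ is nilpotent, and hence implies (3).

We prove that (3) implies (1) by induction on $\dim\Lambda$. If $\Lambda=0$, then $LH=0$, so $\Z=0$. Otherwise, Corollary~\ref{descent} with $\Y=0$ gives $\Z s_i\subsetneq\Z$ for some $i$. By Proposition~\ref{step}, $I(\Z s_i)\supsetneq I(\Z)$. So $\Z s_i$ lies in the orbit of zero, and hence so does $\Z$.
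\end{proof}

Condition (3) does not assume that $\Z$ is finite, so it gives a criterion for finite representation type.

\begin{corollary}
Let $J$ be an ideal of $H$ such that $\Pi/\Pi J\Pi$ is finite dimensional. Then $\Pi J\Pi=I_w$ for a unique $w\in W$, and $H/J$ has exactly $\ell(w)$ indecomposable modules.
\end{corollary}

\begin{proof}
The category $\Z=\mod H/J$ is subclosed, and $I(\Z)=\Pi J\Pi$.
\end{proof}

An oriented cycle of length $l$ through $Y$ in a reduced $\Ext$-quiver gives a surjection $\tau^{-l}Y\to Y$. For $Y$ preprojective or preinjective we have $\Hom(\tau^{-l}Y,Y)=0$. Therefore
\begin{equation}\label{regular}
\text{every module on an oriented cycle is regular.}
\end{equation}
In particular, if $H$ is representation-finite, then zero is the only core, and $W$ acts simply transitively on the subclosed subcategories. This recovers \cite[Theorem 10.1]{ORT}.

\section{The tame case}
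In this section $H$ is connected, tame and representation-infinite. We use the following facts from \cite{DR,R1}. The regular modules form an exact abelian subcategory, on which $\tau$ is an exact autoequivalence. This subcategory is the direct sum of the tubes. Each indecomposable in it is uniserial, and is determined by its regular socle and regular length. Each tube has finitely many simple objects, which $\tau$ permutes cyclically. There are no nonzero maps from preinjective to regular modules, and there are only finitely many indecomposable preprojective modules of any given dimension.

\begin{lemma}\label{divisor}
The category $\Sub R_h$ is finite, and its regular indecomposables are the summands of $R_h$.
\end{lemma}

\begin{proof}
There are no preinjective modules in $\Sub R_h$. Let $V$ be a regular indecomposable which embeds in $R_h^a$. The kernels of its maps to the indecomposable summands of $R_h^a$ are regular submodules, so they form a chain, and one of them is zero. Hence $V$ is a summand of $R_h$.

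Now let $P=\tau^{-d}P_i$ lie in $\Sub R_h$. Since $\tau R_h\cong R_h$, we have
\[ \dim\Hom(P,R_h)=\dim\Hom(P_i,R_h)\leq\dim R_h. \]
A basis of $\Hom(P,R_h)$ embeds $P$ in a sum of copies of $R_h$. So $\dim P\leq(\dim R_h)^2$, and there are only finitely many such $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tame}]
Let $\Z$ be finite and subclosed, and define $h$ as in the theorem. We claim that the recurrent modules of $\Z$ are the indecomposable summands of $R_h$. Since $\Z$ is subclosed, these summands are exactly the regular indecomposables whose whole $\tau$-orbit lies in $\Z$.

If $Y$ belongs to such an orbit, then $FY=\tau^{-1}Y$. So the orbit is an oriented cycle, and no arrow leaves it. Conversely, the modules on an oriented cycle are regular, by \eqref{regular}. Each arrow $Y\to X$ of the cycle gives a surjection $\tau^{-1}Y\to X$, so the regular length does not increase along the cycle. It is therefore constant, and all these surjections are isomorphisms. Thus the cycle is a $\tau$-orbit, which proves the claim.

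Hence $\Z^\circ=\Sub R_h$. By Lemma~\ref{divisor}, for every effective divisor $h$ the category $\Sub R_h$ is finite and has divisor $h$. So the cores are exactly the categories $\Sub R_h$, and they are pairwise distinct. Theorem~\ref{finite} completes the proof.
\end{proof}

\section{Connection to cluster tilting}
In this section we let $H=kQ$, with $k$ algebraically closed, and write $\Pi_w=\Pi/I_w$. Let $\Sub_\Pi\Pi_w$ be the category of $\Pi$-submodules of finite sums of copies of $\Pi_w$. By \cite[Chapter III]{BIRS}, it is a Frobenius category whose stable category is 2-Calabi--Yau, and it has a cluster tilting object with $\ell(w)$ non-isomorphic indecomposable summands.

Although $\Sub_\Pi\Pi_w$ is usually of infinite type, Theorem~\ref{zero} shows that its objects, restricted to $kQ$, are sums of just $\ell(w)$ indecomposables. These indecomposables also give a cluster tilting object, attached to the orientation of $Q$ instead of a reduced word. For $Q$ Dynkin and $w$ the longest element, such an object was constructed in \cite{GLS}. The graded stable category of $\Pi_w$ is studied in \cite{KMY}.

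\begin{corollary}
For every $w\in W$, the module $\bigoplus_{d\geq0}(\Pi_w)_{\geq d}$ is a cluster tilting object in $\Sub_\Pi\Pi_w$.
\end{corollary}

\begin{proof}
Let $\Z=\C(\Pi_w)$. For $X\in\Z$, let $T(X)=\bigoplus_{e\geq0}F^eX$, viewed as a quotient of the $\Pi$-module $X\otimes_H\Pi$. If $M$ is a $\Pi$-module with $M_H\in\Z$, then $\Hom_\Pi(T(X),M)=\Hom_H(X,M)$ by adjunction. The module $T(X)$ is finite dimensional, and $T(X)/T(X)\Pi_{\geq1}=X$. So the indecomposables of $\Z$ give $\ell(w)$ pairwise non-isomorphic indecomposable $\Pi$-modules. Since $(\Pi_w)_{\geq d}=T((\Pi_w)_d)$, these are exactly the indecomposable summands of the module in the statement.

Let $Z$ be the sum of the indecomposables of $\Z$, and let $M=T(Z)$. By \cite[Lemma 1]{CB},
\[ \dim\Ext^1_\Pi(M,M)=2\dim\End_\Pi(M)-2\bigl(\dim\End_H(M)-\dim\Ext^1_H(M,M)\bigr). \]
We have $M_H=Z\oplus F(M_H)$. By \eqref{AR}, the expression in parentheses therefore equals $\dim\Hom_H(Z,M)=\dim\End_\Pi(M)$. So $M$ is rigid.

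In a 2-Calabi--Yau triangulated category, a rigid object with as many non-isomorphic indecomposable summands as a cluster tilting object is itself cluster tilting \cite[Corollary 4.5]{AIR}. Since $\add M$ contains the projective-injective generator $\Pi_w$, we may apply this in the stable category, and the result follows.
\end{proof}

\end{document}
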